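# Lax pairs of first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automated searches for Lax pairs often take the Lax matrix to be of first order in the phase-space variables, without knowing whether this ansatz contains a solution. We prove that it does for all polynomially integrable systems with canonical or Lie–Poisson brackets. More strongly, every polynomial Lax matrix with a polynomial, possibly dynamical, $r$-matrix is a block of a polynomial in a first-order Lax matrix whose $r$-matrix is *constant*. A second construction gives a first-order Lax matrix of polynomial size without spurious eigenvalues. Both are explicit and keep the spectral curve and the eigenvectors up to a fixed covering. They give a necessary and sufficient criterion for polynomial integrability and turn the Lax loss into an eigenvalue problem. We also show that the Yang–Baxter equation cannot be imposed in addition.

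## 1 Introduction

A Lax pair together with a classical $r$-matrix is the standard certificate of integrability. Finding one has traditionally required insight into the particular model.

Krippendorf, Lüst and Syvaeri [1] proposed to automate this step. They take a Lax matrix of first order in the dynamical variables and train it on the residual of the Lax equation. Their approach has been applied to gravity [2], combined with sparse regression [3, 4] and extended to coset models [5]. Two difficulties remain. A failed search proves nothing, because the ansatz may be too small [1]. A successful one may return a fake pair [4–6].

On the theoretical side, Babelon and Viallet [7] obtain a Lax pair for any integrable system, locally and in action-angle variables. Their $r$-matrices, like those from Braden's algorithm [8], depend on the point of phase space and can have poles. Explicit pairs exist for linear Hamiltonian systems [9]. The dynamical dependence can be gauged away for the degenerate Calogero–Moser models [10], whereas it is present in the polynomial separable systems of [11].

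Here we resolve both difficulties for polynomial mechanical systems. We show that the first-order ansatz is complete, even if the $r$-matrix is required to be constant, and that a rank condition makes it sound. The input may be a set of commuting integrals or any known polynomial Lax structure. In the second case we remove the dynamical dependence of the $r$-matrix without losing the spectral data. To our knowledge this has not been shown before.

Writing polynomials in terms of matrices with linear entries is familiar from algebraic complexity [12], and we borrow the commutator identity of Ben-Or and Cleve [13]. These tools alone do not produce a Lax equation or an $r$-matrix. The key additional step is a mechanism for permuting the indices of a tensor modulo commutators, similar to the sliding puzzles of [14].

Section 2 fixes conventions and Section 3 contains the two constructions. Section 4 gives examples and the obstruction to the Yang–Baxter equation. Section 5 treats the detection of integrability, and Section 6 concludes. All results are analytic.

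## 2 Short review of Lax structures

We follow [7, 15]. Phase space has coordinates $x_1,\dots,x_n$ and a Poisson bracket $\{x_a,x_b\}=\pi_{ab}(x)$ of degree at most one. This includes canonical and Lie–Poisson brackets. The equations of motion are $\dot x=f(x)$ with $f$ polynomial and non-constant. In the Hamiltonian case $f=\{x,H\}$.

A **Lax pair** satisfies
$$\dot L=[L,M].\tag{1}$$
It is **faithful** if (1) is equivalent to the equations of motion. An **$r$-matrix** for $L$ satisfies
$$\{L_1(\lambda),L_2(\mu)\}=[r_{12}(\lambda,\mu),L_1(\lambda)]-[r_{21}(\mu,\lambda),L_2(\mu)],\tag{2}$$
where $L_1=L\otimes1$, $L_2=1\otimes L$, $r_{21}=Pr_{12}P$, and $P$ exchanges the two factors. By (1) the traces $\operatorname{tr}L^j$ are conserved, and by (2) they are in involution. No Yang–Baxter equation is part of this definition.

The words *polynomial*, *first order* (degree at most one) and *constant* refer to the dependence on $x$. Coefficients may be rational in the spectral parameters, so poles at $\lambda=\mu$ are allowed.

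Under a gauge transformation $L\to gLg^{-1}$ one has
$$M\to gMg^{-1}-\dot gg^{-1},\qquad r_{12}\to g_1g_2\Big(r_{12}+g_1^{-1}\{g_1,L_2\}+\tfrac12\big[g_1^{-1}g_2^{-1}\{g_1,g_2\},L_2\big]\Big)g_1^{-1}g_2^{-1}.\tag{3}$$
Polynomiality is therefore preserved if $g$ and $g^{-1}$ are polynomial.

## 3 Integrability structures from linear algebra

Our input is a polynomial $m\times m$ matrix $A(\lambda)$. We denote its Lax partner by $B$ and its $r$-matrix by $\rho$, when they exist. Commuting integrals $F_1,\dots,F_m$ give the special case
$$A=\operatorname{diag}(F_1,\dots,F_m)\quad\text{or}\quad A=\sum_i\lambda^{i-1}F_i,\qquad B=0,\quad\rho=0.\tag{4}$$

**Theorem 1.** *Let $\deg A\le d$ with $d\ge2$, and let $\chi(\zeta)=\prod_{i=0}^{d-1}(\zeta-c_i)$ with arbitrary constants $c_i$. There is an explicit first-order matrix $L$ of size*
$$N=m\Big(1+2\sum_{i=1}^{d-1}(n+1)^i\Big)$$
*with the following properties.*

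*(a) The matrix $\chi(L)$ is block diagonal with $A$ as a block, and*
$$\det(\zeta-L)=\det\big(\chi(\zeta)-A\big)\prod_{i=1}^{d-1}(\zeta-c_i)^{n_i}$$
*for fixed integers $n_i\geq 0$. For $\zeta\ne c_1,\dots,c_{d-1}$, projection onto this block identifies $\ker(\zeta-L)$ with $\ker(\chi(\zeta)-A)$.*

*(b) If $\dot A=[A,B]$ with $\deg f\le k$ and $\deg B\le k-1$, then $L$ belongs to a faithful Lax pair with $\deg M\le k-1$.*

*(c) If $A$ has an $r$-matrix of degree at most $d-1$, then $L$ has a constant $r$-matrix.*

Since $d$ may be increased, part (c) covers every polynomial $\rho$. This hypothesis is also necessary. Indeed, the Leibniz rule turns a constant $r$-matrix for $L$ into a polynomial one for $\chi(L)$, and compressing (2) to a block gives one for $A$. Hence *a polynomial matrix has a polynomial $r$-matrix if and only if it is a direct summand of a polynomial in a first-order matrix with constant $r$-matrix.*

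For the input (4), the degrees $1$, $\deg f-1$ and $0$ of $L$, $M$ and $r$ are the lowest possible for a matrix $L$ with the coordinates among its entries. The existence of a constant $r$ for such a first-order $L$ also forces $\deg\pi\le1$.

### The Lax matrix

We add a Casimir coordinate $x_0$, homogenize, and set $x_0=1$ at the end. Thus $x$ lies in a space $V$ with basis $e_0,\dots,e_n$, the $\pi_{ab}$ are linear, and $f$ is homogeneous of degree $k$ with $f_0=0$. A hat denotes the symmetric multilinear form of a homogeneous polynomial, so that $A(x)=\hat A(x,\dots,x)$.

Let $E$ be the space on which $A$ acts, and put
$$W_i^+=E\otimes V^{\otimes i}\quad(0\le i<d),\qquad W_i^-=\operatorname{Hom}(V^{\otimes(d-i)},E)\quad(0<i\le d).$$
We identify $W_0^+=W_d^-=E$ and call this space $W_0$. For $0<i<d$ let $W_i=W_i^+\oplus W_i^-$. The Lax matrix acts on $W=W_0\oplus\dots\oplus W_{d-1}$. We need the following operators, each zero on the summands not mentioned.

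- For $v\in V$ and $0<i<d$, the operator $D(v)$ maps $W_{i-1}^+\to W_i^+$ by $w\mapsto w\otimes v$, and $W_i^-\to W_{i+1}^-$ by $\varphi\mapsto\varphi(v,\cdot)$.
- For a $\mathfrak{gl}_m$-valued $(d-1)$-linear form $T$ and $1\le j\le d$, the operator $C_j(T):W_{j-1}^+\to W_j^-$ sends $\psi\otimes y_1\otimes\dots\otimes y_{j-1}$ to $T(y_1,\dots,y_{j-1},\cdot)\psi$.
- For a $d$-linear form $T$ and $1\le j<d$, the operator $S_j(T):W_j^+\to W_j^-$ sends $\psi\otimes y_1\otimes\dots\otimes y_j$ to $T(y_1,\dots,y_j,\cdot)\psi$.

With $\Lambda$ acting as $c_i$ on $W_i$, we define
$$L=\Lambda+L'(x),\qquad L'(v)=D(v)+C_1\big(\hat A(v,\cdot)\big).\tag{5}$$
Every coordinate is an entry of $D(x)$. Any Lax pair containing $L$ is therefore faithful.

*Proof of (a).* The operator $L-c_i$ maps $W_i$ to $W_{i+1}$, with indices modulo $d$. So $\chi(L)$ preserves each $W_i$, and on $W_0$ it equals $\hat A(x,\dots,x)=A$.

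Denote the components of an eigenvector by $w_0=\psi\in W_0$, $w_i\in W_i^+$ and $\varphi_i\in W_i^-$. They satisfy
$$(\zeta-c_i)w_i=w_{i-1}\otimes x,\qquad(\zeta-c_1)\varphi_1=\hat A(x,\cdot)\psi,\qquad(\zeta-c_i)\varphi_i=\varphi_{i-1}(x,\cdot)\quad(i\geq2),$$
together with $(\zeta-c_0)\psi=\varphi_{d-1}(x)$. Eliminating $w_i$ and $\varphi_i$ leaves $\chi(\zeta)\psi=A\psi$. The corresponding Schur complement gives the determinant, with $n_i=\dim W_i-m$. ∎

### Three commutators

A matrix $X\in\mathfrak{gl}_m$ acts on the factor $E$ of every summand. We call this action $\tau(X)$. A matrix $a\in\mathfrak{gl}(V)$ acts as a derivation $\delta(a)$ on the tensor powers, and dually on the multilinear forms. Put
$$(a*\hat A)(v_1,\dots,v_d)=\sum_i\hat A(v_1,\dots,av_i,\dots,v_d).$$
This form is symmetric, and its diagonal is the derivative of $A$ along $ax$.

The operators $\tau(X)$, $\delta(a)$ and $S_j(T)$ commute with $\Lambda$. Moreover $[\tau(X),D(v)]=0$ and $[\delta(a),D(v)]=D(av)$, while $[\delta(a),C_1(T)]=-C_1(a*T)$. It follows that
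$$L'(ax)=[\delta(a),L]+C_1\big((a*\hat A)(x,\cdot)\big),\tag{6}$$
$$[\tau(X),L]=C_1\big([X,\hat A(x,\cdot)]\big).\tag{7}$$

Next let $T(x;y_1,\dots,y_{d-1})$ be multilinear. We write $C_j(T)$ for $C_j(T(x;\cdot))$, and $t_j$ for the transposition of the arguments $x$ and $y_j$. Let $T^{(j)}$ be $T$ with its arguments listed in the order $y_1,\dots,y_{j-1},x,y_j,\dots,y_{d-1}$. In $S_j(T^{(j)})D(x)$ the vector $x$ is inserted in the $j$-th slot, and in $D(x)S_j(T^{(j)})$ it is inserted in the next one. Both products of $S_j$ with $C_1$ vanish. This gives the **sliding rule**
$$C_j(T)-C_{j+1}(t_jT)=[S_j(T^{(j)}),L],\qquad1\le j<d.\tag{8}$$

### The Lax partner

*Proof of (b).* Write $f=a(x)x$, where $a(x)$ is the Jacobian of $f$ divided by $k$. Put $M_0=\tau(B)-\delta(a(x))$. By (6) and (7),
$$\dot L-[L,M_0]=C_1\big((a(x)*\hat A)(x,\cdot)-[\hat A(x,\cdot),B(x)]\big).$$
Polarize $a(x)$ and $B(x)$ in $k-1$ further arguments $x'_i$, which are set equal to $x$ in all operators. The right side becomes $C_1(T)$, where $T$ is a multilinear form with diagonal $\Delta=\dot A-[A,B]$.

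Write $\equiv$ for equality modulo commutators $[Y(x),L]$ with $Y$ of degree $k-1$. Let $G_j$ be the group of permutations $\sigma$ of the arguments such that $C_j(\sigma T')\equiv C_j(T')$ for all forms $T'$. By (8), $G_j=t_jG_{j+1}t_j$.

Suppose $k\ge2$. Every $G_j$ contains the transpositions $(x\,x_i')$. Hence $G_j$ contains $(y_j\,x_1')$ for $j<d$. Conjugation by $t_{j-1},\dots,t_1$ leaves this transposition unchanged, so it lies in $G_1$. Thus $G_1$ is the full symmetric group, and averaging replaces $T$ by its symmetrization $\hat\Delta$. If $k=1$, the form $T$ is already symmetric.

Absorbing the commutators into $M_0$, we obtain $M$ of degree at most $k-1$ with
$$\dot L-[L,M]=C_1\big(\hat\Delta(\underbrace{x,\dots,x}_{k},\cdot)\big).\tag{9}$$
This holds for arbitrary $A$ and $B$ of the stated degrees. For $\Delta=0$ it is (1). ∎

### Classical $r$-matrices

Abbreviate $A=A(\lambda)$ and $\tilde A=A(\mu)$, and likewise $L$ and $\tilde L$. In this subsection $\equiv$ means equality modulo
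$$[s,L_1]-[s',\tilde L_2]\qquad\text{with constant }s,s'.$$
Let $T(x;y_1,\dots,y_{d-1};z_1,\dots,z_{d-1})$ be a multilinear form with values in $\mathfrak{gl}_m\otimes\mathfrak{gl}_m$. Define $C_{jl}(T)=(C_j\otimes C_l)(T(x;\cdot\,;\cdot))$, where $C_j$ acts on the arguments $y$ and $C_l$ on the arguments $z$.

**Lemma 2.** *If $T$ is invariant under some transposition of its $2d-1$ arguments, then $C_{11}(T)\equiv C_{11}(\operatorname{Sym}T)$, where $\operatorname{Sym}$ is the full symmetrization.*

*Proof.* Let $u_l$ be the transposition of $x$ and $z_l$. Applying (8) in either factor gives
$$C_{jl}(T)\equiv C_{j+1,l}(t_jT),\qquad C_{jl}(T)\equiv C_{j,l+1}(u_lT).$$
Let $G_{jl}$ be the group of permutations that preserve $C_{jl}(T')$ up to $\equiv$ for all $T'$. Then $G_{jl}=t_jG_{j+1,l}t_j=u_lG_{j,l+1}u_l$.

For $j,l<d$, go around the square
$$(j,l)\to(j+1,l)\to(j+1,l+1)\to(j,l+1)\to(j,l).$$
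This shows that $G_{jl}$ contains $(u_lt_j)^2$, a 3-cycle on $\{x,y_j,z_l\}$. Transporting these cycles to $(1,1)$, we find in $G_{11}$ the 3-cycles on
$$\{x,y_1,z_1\},\qquad\{y_{j-1},y_j,z_1\},\qquad\{z_{l-1},z_l,y_1\}\qquad(2\le j,l<d).$$
Each cycle after the first adds one new letter and shares two letters with its predecessors. They therefore generate the alternating group.

Since $T$ is fixed by an odd permutation, its average over the alternating group is $\operatorname{Sym}T$. ∎

*Proof of (c).* Define matrices $a_b,E_{bc}\in\mathfrak{gl}(V)$ by $a_bx=\sum_a\pi_{ab}(x)e_a$ and $E_{bc}x=x_ce_b$. We apply (6) in the first factor, move the coordinate $x_c$ to the second factor, and apply (6) there:
$$\begin{aligned}\{L_1,\tilde L_2\}&=\sum_bL'(a_bx)\otimes\tilde L'(e_b)\equiv\sum_bC_1\big((a_b*\hat A)(x,\cdot)\big)\otimes\tilde L'(e_b)\\&=\sum_{b,c}C_1\big((a_b*\hat A)(e_c,\cdot)\big)\otimes\tilde L'(E_{bc}x)\equiv C_{11}(\Omega).\end{aligned}$$
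Here
$$\Omega(x;y;z)=\sum_{b,c}(a_b*\hat A)(e_c,y)\otimes(E_{bc}*\hat{\tilde A})(x,z).\tag{10}$$
Setting all arguments equal to $x$ gives $\sum_{a,b}\pi_{ab}\,\partial_aA\otimes\partial_b\tilde A=\{A_1,\tilde A_2\}$.

Homogenize $\alpha=\rho_{12}(\lambda,\mu)$ and $\beta=\rho_{21}(\mu,\lambda)$ to degree $d-1$, and put
$$\Omega'=[\hat\alpha(z),\hat A(x,y)\otimes1],\qquad\Omega''=[\hat\beta(y),1\otimes\hat{\tilde A}(x,z)].$$
By (7),
$$C_{11}(\Omega')=[(\tau\otimes C_1)(\hat\alpha),L_1]\equiv0,\qquad C_{11}(\Omega'')=[(C_1\otimes\tau)(\hat\beta),\tilde L_2]\equiv0.$$
The forms $\Omega$ and $\Omega''$ are invariant under $u_1$, and $\Omega'$ is invariant under $t_1$. Lemma 2 applies to each of them, so
$$\{L_1,\tilde L_2\}\equiv C_{11}\big(\operatorname{Sym}(\Omega-\Omega'+\Omega'')\big).$$
The diagonal of this symmetric form is $\{A_1,\tilde A_2\}-[\alpha,A_1]+[\beta,\tilde A_2]$, which vanishes by hypothesis. Hence the form itself vanishes.

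We have found constant $s,s'$ with
$$\{L_1(\lambda),L_2(\mu)\}=[s(\lambda,\mu),L_1(\lambda)]-[s'(\lambda,\mu),L_2(\mu)].$$
Averaging with the identity obtained by exchanging the two factors and the two parameters gives (2), with
$$r_{12}(\lambda,\mu)=\tfrac12\big(s(\lambda,\mu)+Ps'(\mu,\lambda)P\big).\qquad∎$$

Only sums and products of the coefficients of $\pi$, $A$ and $\rho$ enter $r$. No new poles in the spectral parameters appear.

### Small matrices without spurious eigenvalues

The matrix (5) is large and has the constant eigenvalues $c_i$. Both features can be avoided if $r$ is allowed to be polynomial.

**Theorem 3.** *Let $A$ have degree at most $d$, with $d\ge2$, and be a sum of $s$ monomials with matrix coefficients. For some $\ell\le4sd^2+2n$ and $K=(d+1)\ell-1$, there is an explicit first-order matrix $L$ of size $mK$ that is polynomially gauge equivalent to the block companion matrix of $\zeta^K-1-\zeta^{\ell-1}A$. In particular,*
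$$\det(\zeta-L)=\det\big(\zeta^K-1-\zeta^{\ell-1}A\big).\tag{11}$$
*If $A$ has a polynomial Lax partner, then $L$ belongs to a faithful polynomial Lax pair. If $A$ has a polynomial $r$-matrix, so does $L$.*

*Proof.* **Step 1: a word for $A$.** Consider block matrices with $m\times m$ blocks indexed by $0,\dots,d$. Let $e_{ij}(X)$ be the identity plus $X$ in block $(i,j)$. For $i<j<l$,
$$e_{ij}(X)\,e_{jl}(Y)\,e_{ij}(-X)\,e_{jl}(-Y)=e_{il}(XY).$$
A monomial is a product of $d$ first-order matrices. Splitting it repeatedly in half, as in [13], writes $e_{0d}$ of the monomial as a word in letters $e_{i-1,i}(X)$ with $X$ of first order. The length is at most $4^{\lceil\log_2d\rceil}<4d^2$.

Concatenate these words for the monomials of $-A$, and append the trivial pairs $e_{01}(x_a1)e_{01}(-x_a1)$. This gives
$$e_{i_1-1,i_1}(X_1)\cdots e_{i_\ell-1,i_\ell}(X_\ell)=e_{0d}(-A).\tag{12}$$
We call $i_t$ the type of the letter $t$.

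**Step 2: the matrix.** Let $L$ have $K\times K$ blocks, with $L_{i+1,i}=1$ and $L_{1K}=1$. Assign to the letter $t$ the interval
$$[i,j]=[(i_t-1)\ell+t,\ i_t\ell+t-1]$$
of length $\ell$, and set $L_{ij}=-X_t$. These intervals are distinct. All other blocks vanish, and every coordinate is an entry of $L$.

Define $P_K=1$ and $P_{i-1}=\zeta P_i-\sum_{j\ge i}L_{ij}P_j$. Then
$$(\zeta-L)(P_1,\dots,P_K)^T=(P_0,0,\dots,0)^T.$$
Since $P_i$ is monic of degree $K-i$ in $\zeta$, we have $(P_1,\dots,P_K)^T=g\,(\zeta^{K-1},\dots,1)^T$ with $g$ polynomial and block upper unitriangular. The last two equations say that $g^{-1}Lg$ is the block companion matrix of $P_0$.

**Step 3: computing $P_0$.** Unrolling the recursion expresses $P_0$ as a sum over families of disjoint intervals in $[1,K]$. Each interval $[i,j]$ contributes $-L_{ij}$, ordered from left to right, and each uncovered site contributes $\zeta$.

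The interval $[1,K]$ meets all others and contributes $-1$. The remaining intervals behave as follows.

- Two intervals of the same type overlap.
- Intervals of letters $t,t'$ of types $i,i+1$ are disjoint exactly when $t<t'$.
- Intervals whose types differ by at least two are disjoint.

The sum over families with a given set of types therefore factorizes over the maximal runs of consecutive types. A run $a+1,\dots,b$ contributes the block $(a,b)$ of the product (12). This block vanishes unless $(a,b)=(0,d)$. Only the empty set and the full set of types survive, and
$$P_0=\zeta^K-1-\zeta^{K-d\ell}A=\zeta^K-1-\zeta^{\ell-1}A.$$

**Step 4: the Lax structure.** The companion matrix equals $J\otimes1+J'\otimes A$, where $J$ is the cyclic shift and $J'$ is a matrix unit. Its Lax partner is $1\otimes B$. If $\rho=\sum X\otimes Y$, its $r$-matrix is $\sum(1\otimes X)\otimes(J'\otimes Y)$. Equation (3) transports both to $L$. ∎

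By (11), the eigenvalues of $L$ are the preimages of those of $A$ under $\zeta\mapsto(\zeta^K-1)/\zeta^{\ell-1}$. So $L$ has simple spectrum wherever $A$ has simple spectrum avoiding the finitely many critical values of this map.

## 4 Examples

### 4.1 Harmonic oscillator

The usual matrix $p\sigma_3+\omega q\sigma_1$ has no polynomial $r$-matrix, because at the origin the right side of (2) vanishes and the left side does not. This explains the poles of the $r$-matrices in [1].

Instead take $A=2H=x^TQx$, with $x=(1,q,p)^T$ and $Q=\operatorname{diag}(0,\omega^2,1)$. Then (5) is the $7\times7$ matrix
$$L=\begin{pmatrix}c_0&0&x^T\\x&c_1&0\\Qx&0&c_1\end{pmatrix},\qquad\det(\zeta-L)=(\zeta-c_1)^5\big((\zeta-c_0)(\zeta-c_1)-2H\big).$$
With $\Theta(y,z)=\omega^2(y_qz_p-y_pz_q)$, equation (10) reads
$$\Omega=x_0\Theta(y,z)-z_0\Theta(x,y).$$
The two terms differ by a 3-cycle. A single turn around the square in Lemma 2 therefore completes the constant $r$-matrix.

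### 4.2 Tops

Suppose that $f$ is quadratic and that the bracket is of Lie–Poisson type. Applied to (4), Theorem 1 makes both $L$ and $M$ first order and $r$ constant. The linear ansatz used for the Euler top in [4] thus contains a spectrally complete pair for every polynomially integrable top, once constant terms and large enough matrices are allowed.

### 4.3 Anharmonic oscillator

Let $H=\frac12p^2+U(q)$, and denote divided differences of $U$ by square brackets. A Lax structure of the type studied in [11] is
$$A=\begin{pmatrix}p&-2U[\lambda,q]\\\lambda-q&-p\end{pmatrix},\qquad B=\begin{pmatrix}0&-U[\lambda,q,q]\\\frac12&0\end{pmatrix},\qquad\rho=\frac P{\lambda-\mu}-2U[\lambda,\mu,q,q]\,\sigma_+\otimes\sigma_+,$$
where $\sigma_\pm$ are the off-diagonal matrix units. To check $\rho$, note that
$$\{A_1,\tilde A_2\}=\sigma_3\otimes\sigma_--\sigma_-\otimes\sigma_3+2U[\mu,q,q]\,\sigma_3\otimes\sigma_+-2U[\lambda,q,q]\,\sigma_+\otimes\sigma_3.$$
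The first term of $\rho$ reproduces this with both divided differences replaced by $U[\lambda,\mu,q]$. The second term supplies the remainder.

For $\deg U\ge4$ this $r$-matrix is dynamical. For instance, $U=q^4$ gives $U[\lambda,\mu,q,q]=\lambda+\mu+2q$. Theorem 1 replaces $A$ by a first-order matrix with constant $r$, of size $50$ in the quartic case. The non-constant part of its spectral curve is $\chi(\zeta)^2=2H-2U(\lambda)$, a cover of the original hyperelliptic curve.

One may ask whether the constant $r$-matrix can always be chosen so that $R(X)=-\operatorname{tr}_2(r_{12}X_2)$ satisfies the classical Yang–Baxter equation, possibly in its modified form [16]:
$$[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-\kappa^2[X,Y].\tag{13}$$
The same oscillators show that it cannot.

**Proposition 4.** *Let $\deg U\ge3$. Let $L$ be a polynomial matrix without spectral parameter that has a constant $r$-matrix and is not constant on generic level curves of $H$. Suppose that $\operatorname{tr}L^{j+1}$ is a non-constant polynomial in $H$ for some $j$. Then (13) fails for every $\kappa\in\mathbb C$.*

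Theorem 1 with $A=H$ supplies matrices that satisfy these hypotheses. The proposition does not concern $r$-matrices with a pole at $\lambda=\mu$. Its proof combines the factorization method [16] with an argument of Ax [17].

*Proof.* Assume (13). A generic complex level curve $\Gamma$ has positive genus, and $\theta=dq/p$ is holomorphic on its smooth compactification. Take a local solution on $\Gamma$ of the flow of $\operatorname{tr}L^{j+1}/(j+1)$. Then $\theta(\partial_t)$ is a non-zero constant, and (2) gives $\dot L=[L,R(L^j)]$. Solve $\dot g=gR(L^j)$ with $g(0)=1$, so that $L=g^{-1}L(0)g$.

We work in the linear algebraic group $GL_N(\mathbb C[\eta]/(\eta^2-\kappa^2))$. Equation (13) says that $\mathfrak k=\{RX+\eta X\}$ is a Lie subalgebra. Put $b=\exp(t\eta L(0)^j)$ and $h=bg$. Then
$$h^{-1}\dot h=R(L^j)+\eta L^j\in\mathfrak k.$$
So $h$ stays in the smallest algebraic subgroup $\mathcal G$ whose Lie algebra contains $\mathfrak k$. By Chevalley's theorem [18, Cor. 7.9], $[\operatorname{Lie}\mathcal G,\operatorname{Lie}\mathcal G]=[\mathfrak k,\mathfrak k]\subset\mathfrak k$.

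Let $\mathbb F$ be the field generated over $\mathbb C$ by $q$, $p$ and the components of $g$ and $b$. It is closed under $\partial_t$, and its field of constants is $\mathbb C$. Call a Kähler differential of $\mathbb F$ *elementary* if it takes a constant value on $\partial_t$ and has the form
$$dv+\sum_i\gamma_i\frac{du_i}{u_i},\qquad\gamma_i\in\mathbb C,\quad u_i,v\in\mathbb F.\tag{14}$$
Invariant forms on a connected commutative linear algebraic group have the shape (14). The components of $b^{-1}db$ are therefore elementary. So is $\xi(h^{-1}dh)$ for every linear form $\xi$ on $\operatorname{Lie}\mathcal G$ that vanishes on $\mathfrak k$, since it is pulled back from $\mathcal G/[\mathcal G,\mathcal G]$.

Let $\partial$ be a derivation of $\mathbb F/\mathbb C$ annihilated by all elementary forms. Then $\partial b=0$, and $g^{-1}\partial g=h^{-1}\partial h$ lies in $\mathfrak k\otimes\mathbb F$. This element has no $\eta$-component, so it vanishes. Hence $\partial L=0$. As $L$ is not constant on $\Gamma$, the function $q$ is algebraic over its entries, and $\theta(\partial)=0$.

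By duality, $\theta=\sum_if_i\omega_i$ with $f_i\in\mathbb F$ and elementary forms $\omega_i$ that are linearly independent over $\mathbb F$. All these forms are closed and constant on $\partial_t$, so their Lie derivatives along $\partial_t$ vanish. It follows that $\dot f_i=0$. Thus $\theta$ itself has the form (14), and we may take the $\gamma_i$ linearly independent over $\mathbb Q$.

Restrict this identity to a general curve in a projective model of $\mathbb F$, and normalize the curve. There $\theta$ is holomorphic and non-zero. Its residues vanish, so each $u_i$ is constant. Then $v$ has no poles, and $\theta=dv=0$. This is a contradiction. ∎

## 5 Integrable vs non-integrable systems

### 5.1 A necessary and sufficient criterion

Apply Theorem 1 with $A=0$, $m=1$ and $d=2$. It gives *every* polynomial Hamiltonian system a faithful first-order Lax pair of size $2n+3$ with a constant $r$-matrix. Faithfulness and vanishing residuals in (1) and (2), which are the requirements of [1], therefore cannot detect integrability at unrestricted size. This is the phenomenon of fake pairs [6]. A rank condition repairs it.

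Let $n_*=n-\frac12\operatorname{rank}\pi$, using the generic rank. In canonical coordinates this is the number of degrees of freedom.

**Corollary 5.** *For a polynomial Hamiltonian $H$ the following are equivalent.*

1. *There are $n_*$ functionally independent polynomial integrals in involution.*
2. *There is a faithful Lax pair with $L$ of first order, $\deg M=\deg f-1$ and a constant $r$-matrix, such that the differentials of the traces $\operatorname{tr}L^j$ have generic rank $n_*$.*
3. *There is a faithful polynomial Lax pair with $L$ of first order, generically simple spectrum and a polynomial $r$-matrix, satisfying the same rank condition.*

*Proof.* Under 2 or 3 the traces are the required integrals. Conversely, apply Theorems 1 and 3 to $A=\operatorname{diag}(F_1,\dots,F_{n_*})$. By the two determinant formulae, the traces of $L$ generate the same algebra as the elementary symmetric functions of the $F_i$. These are independent, because their Jacobian with respect to the $F_i$ is a non-zero Vandermonde determinant. The simplicity of the spectrum in 3 follows from (11). ∎

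### 5.2 The loss as an eigenvalue problem

Take $A=F$ to be an unknown scalar polynomial of degree at most $d$, and set $B=0$. Let $L$ and $M$ be given by (5) and the proof of part (b). By (9), the Lax loss of [1] on Gaussian samples is
$$\mathcal L_{\rm Lax}=\mathbb E\,\big\|\hat\Delta(x,\dots,x,\cdot)\big\|^2=:Q_d(F),\qquad\Delta=\dot F.$$
This is a non-negative quadratic form in the coefficients of $F$. Its kernel is exactly the space of integrals of degree at most $d$. The search can thus be organized as follows.

1. Compute the kernel of $Q_d$.
2. Select $n_*$ independent commuting elements, and increase $d$ if there are none. Commutativity is a finite system of quadratic equations. For two degrees of freedom it is automatic if $H$ is one of the two.
3. Insert the result into Theorem 1 or Theorem 3.

This procedure terminates on every polynomially integrable system and on no other. It involves no training.

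### 5.3 Two-dimensional oscillator

The mechanical benchmarks of [1] are
$$H_1=\tfrac12(p_1^2+p_2^2+q_1^2+q_2^2+\epsilon q_1q_2),\qquad H_2=\tfrac12(p_1^2+p_2^2+q_1^2+q_2^2+\epsilon q_1^2q_2^2).$$
Let $\gamma_d$ be the smallest eigenvalue of $Q_d$ on a complement of the polynomials in the Hamiltonian.

For $H_1$ we have $\gamma_2=0$, because $p_1p_2+q_1q_2+\frac\epsilon4(q_1^2+q_2^2)$ is conserved.

For $H_2$ we have $\gamma_d>0$ for all $d$ and all $\epsilon\ne0$. To see this, give the $q_i$ weight one and the $p_i$ weight two. The top part $G$ of a polynomial integral commutes with
$$H_0=\tfrac12(p_1^2+p_2^2+\epsilon q_1^2q_2^2).$$
Ziglin [19] proved that this Yang–Mills Hamiltonian has no meromorphic integral functionally independent of $H_0$. The value of $\epsilon$ is immaterial by complex rescaling. So $G$ and $H_0$ are algebraically dependent. Both are weighted homogeneous and $H_0$ is irreducible, which forces $G=cH_0^j$. Subtracting $cH_2^j$ lowers the weight. By induction, every polynomial integral is a polynomial in $H_2$.

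The loss $Q_d$ therefore separates the two perturbations exactly. No enlargement of the ansatz in Corollary 5 can certify $H_2$.

## 6 Conclusions

For polynomial mechanical systems, the first-order ansatz of [1] loses nothing. It contains a certificate whenever the system is polynomially integrable. The certificate can be written down directly, either with a constant $r$-matrix or with polynomial size and no spurious eigenvalues. The first construction also removes the dynamical dependence of any polynomial $r$-matrix while keeping the spectral data.

Our results have limits. The matrices are far from minimal. A pair built from the integrals alone certifies integrability, but its spectral curve does not solve the dynamics. For that one has to start from a richer input, as in Section 4.3. We give no bound on the degree at which the search terminates, and we do not treat non-polynomial integrals or Lax connections of field theories.

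It would be interesting to know whether a constant $r$-matrix and a simple spectrum can always be achieved together. Another natural step is quantization, since a first-order Lax matrix has no ordering ambiguity and a constant $r$-matrix relation survives unchanged.
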